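\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\area}{area}

\title{A short proof of the Poisson line limit for random geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Athreya, Lalley, Sapir and Wroten proved that a long random geodesic on a
compact, negatively curved surface, suitably magnified near a point,
converges to a Poisson line process. We give a short proof that uses no
symbolic dynamics and no mixing, only ergodicity of the geodesic flow and
contraction along horocycles. We also recover their theorem on the global
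statistics of the induced tessellation.
\end{abstract}

\maketitle

\section{Main Results: Poisson Limits for Random Geodesics}

\subsection{Local Statistics}
Let $S$ be a closed, connected surface with a $C^\infty$ metric of negative
curvature, and set $\kappa=1/\area(S)$. Choose a unit tangent vector $v$
according to normalized Liouville measure $\mu$, and let $\gamma_v$ be its
geodesic. The segment $\gamma_v[0,T]$ cuts $S$ into cells whose typical
diameter is of order $1/T$. Athreya, Lalley, Sapir and Wroten \cite{ALSW}
identified the limit of this picture under magnification by $T$.
Theorems~\ref{thm:local}--\ref{thm:global} below are their three theorems.
Our purpose is to give a simpler proof.

\begin{definition}\label{def:plp}
Take a Poisson point process of intensity $\kappa/\pi$ on
$\R\times[0,\pi)$, and replace each point $(r,\vartheta)$ by the line
$\{z\in\R^2: z_1\cos\vartheta+z_2\sin\vartheta=r\}$. The result is a
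\emph{Poisson line process of intensity $\kappa$}.
\end{definition}

Fix $x\in S$ and $\alpha>0$. For large $T$, the map $T\exp_x^{-1}$ carries
the disk $D(x,\alpha/T)\subset S$ onto the disk $B(0,\alpha)\subset T_xS$.
Each complete crossing of $D(x,\alpha/T)$ by $\gamma_v[0,T]$ thus gives two
points of $\partial B(0,\alpha)$, which we join by a chord. Let
$\mathcal L_T(x)$ be the collection of these chords. As in \cite{ALSW},
finite collections of chords converge when their cardinalities are
eventually equal to that of the limit and, after relabelling, their
endpoints converge.

\begin{theorem}\label{thm:local}
For every $x\in S$ and $\alpha>0$, as $T\to\infty$, $\mathcal L_T(x)$
converges in distribution to the restriction to $B(0,\alpha)$ of a Poisson
line process of intensity $\kappa$.
\end{theorem}

\begin{theorem}\label{thm:joint}
For distinct points $x_1,\dots,x_m\in S$, the processes
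$\mathcal L_T(x_1),\dots,\mathcal L_T(x_m)$ converge jointly, and their
limits are independent.
\end{theorem}

\subsection{Heuristics}
A stationary point process in time is Poisson if conditioning on a point at
time $0$ does not change the law of its future. So suppose that the geodesic
starts within $O(1/T)$ of $x$. Slide its initial vector a random distance of
order one along its stable horocycle, and then a random distance of order
one along the flow. The old and new geodesics approach each other
exponentially fast. Apart from an initial stretch that is short compared
with $T$, they therefore draw the same picture near $x$. But the new initial
vector has a density that \emph{does not depend on $T$}, and the mean
ergodic theorem is enough to replace a fixed density by a constant. It
remains to rule out returns during the initial stretch, and the same slide
reduces this to the easy half of the Borel--Cantelli lemma.

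The proof in \cite{ALSW} codes the flow by a suspension over a shift of
finite type. It approximates crossings by words, and extracts independent
blocks from a regenerative representation of Gibbs states. P\`ene and
Saussol \cite[\S5]{PS2} gave a shorter derivation of
Theorem~\ref{thm:local} from their general theory \cite{PS1}. It still needs
a Markov section, decay of correlations for a Gibbs measure, a transfer from
the section to the flow, and the short-return estimate of \cite{ALSW}, which
rests on distortion bounds in the universal cover. Dolgopyat, Fayad and Liu
\cite{DFL} obtain Poisson laws for shrinking targets from exponential mixing
of all orders. None of these tools is used here.

Several of our ideas are borrowed. The comparison of conditioned and
unconditioned futures, and the integral equation relating them, come from
Hirata, Saussol and Vaienti \cite{HSV} and Haydn, Lacroix and Vaienti
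\cite{HLV}; see \cite{PS1} for a version that records positions. Removing a
density by ergodicity goes back to Eagleson \cite{Eagleson}. Closest in
spirit is Zweim\"uller \cite{Z}, who showed that ergodicity suffices for a
Poisson limit if there are no quick returns and the dynamics quickly pushes
the conditioned measures into a family that is compact in total variation.
An invertible measure-preserving flow does not spread out measures in this
way. We spread them along stable leaves instead, in the manner of Hopf's
argument \cite{Hopf} and Margulis's thickening trick.

\subsection{Global Statistics}
A \emph{face} is a component of $S\setminus\gamma_v[0,T]$. Let $F_T$ be the
number of faces. The \emph{shape} of a face that is a convex geodesic
$k$-gon is the cyclic list of its interior angles and of its side lengths
multiplied by $T$, up to rotation and reversal of the list. All other faces
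are given one additional shape. The space of shapes is topologized as a
disjoint union over $k$, with the additional shape isolated. Let $Q$ be the
law of the shape of the typical cell of a Poisson line process of intensity
$\kappa$ (see \S\ref{sec:poisson}; planar lengths are not rescaled).

\begin{theorem}\label{thm:global}
For every bounded continuous function $\psi$ of the shape,
\[
 \frac1{F_T}\sum_{\text{faces }P}\psi(P)\longrightarrow\int\psi\,dQ
 \qquad\text{in probability as }T\to\infty .
\]
In particular, the proportion of $k$-gons converges to its Poisson value.
\end{theorem}

\noindent\textbf{Plan of the paper.}
Sections~\ref{sec:poisson} and~\ref{sec:horo} state the classical facts that
we use. Section~\ref{sec:reduction} reduces
Theorems~\ref{thm:local}--\ref{thm:joint} to a statement about visits to a
cross-section, which is proved in sections~\ref{sec:returns}
and~\ref{sec:proof}. Theorem~\ref{thm:global} is deduced in
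section~\ref{sec:global}, and section~\ref{sec:ext} treats surfaces with
cusps. The letter $C$ denotes constants independent of $T$.

\section{Preliminaries: Poisson Processes}\label{sec:poisson}

For a point process $\Pi$ on a manifold, let $\Pi(f)$ be the sum of $f$ over
its points. Point processes $\Pi_T$ converge in distribution, for the vague
topology, to the Poisson process with Radon intensity measure $\nu$ if and
only if
\begin{equation}\label{eq:laplace}
 Ee^{-\Pi_T(f)}\longrightarrow\exp\Big(-\int(1-e^{-f})\,d\nu\Big)
\end{equation}
for all continuous $f\ge0$ of compact support
\cite[Propositions 3.6 and 3.19]{Resnick}. Both sides are monotone in $f$,
so by approximation from above and below it suffices to test smooth $f$.

For a unit vector $\theta$ in an oriented Euclidean plane, let
$\theta^\perp$ be its rotation by $\pi/2$. The map
\begin{equation}\label{eq:line}
 (\theta,r)\longmapsto\{r\theta^\perp+t\theta:t\in\R\}
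\end{equation}
covers the space of lines twice. It therefore sends a Poisson process of
intensity $\frac{\kappa}{2\pi}\,d\theta\,dr$ on $S^1\times\R$ to a Poisson
line process of intensity $\kappa$.

The remaining facts are needed only for Theorem~\ref{thm:global}; see
\cite{Miles} and \cite[\S\S10.3--10.4]{SW}. Almost surely no three lines of
a Poisson line process are concurrent, and all its cells are bounded convex
polygons. The mean number of cells per unit area is $\kappa^2/\pi$. The law
$Q$ of the typical cell is the limit of the empirical shape distributions in
large squares. The cell $P_0$ containing the origin is area-biased: for
bounded measurable $\psi$,
\begin{equation}\label{eq:zerocell}
 E\,\frac{\psi(P_0)}{\area(P_0)}=\frac{\kappa^2}{\pi}\int\psi\,dQ .
\end{equation}

\section{Preliminaries: Horocycle Coordinates}\label{sec:horo}

We assume that $S$ is oriented.\footnote{Otherwise, work on the orientation
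cover, at both preimages of each point. Two independent line processes of
intensity $\kappa/2$ superpose to one of intensity $\kappa$.} Give $M=T^1S$
the Sasaki metric $d$. Let $p:M\to S$ be the projection, which is
$1$-Lipschitz, and let $g_t$ be the geodesic flow. We use two classical
facts about it.
\begin{enumerate}
\item[(E)] The flow $g_t$ preserves $\mu$ and is ergodic
\cite{Hopf,Anosov}.
\item[(H)] There is a $C^1$ flow $h_r$ on $M$ with
$\frac{d}{dr}\big|_{r=0}\,p(h_rv)=v^\perp$ such that, for some $a>0$,
\[
 d(g_th_rv,g_tv)\le C|r|e^{-at}\qquad(v\in M,\ r\in\R,\ t\ge0).
\]
\end{enumerate}
The flow in (H) is the unit-speed stable horocycle flow. Its generator is
the vector field in the strong stable bundle $E^s$ that projects to
$v^\perp$. The inequality is the Anosov estimate
$\|Dg_t|_{E^s}\|\le Ce^{-at}$ integrated along a leaf \cite{Anosov}, and
$E^s$ is of class $C^1$ because $S$ is a surface \cite{HP}.

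Fix distinct points $x_1,\dots,x_m$. Let $Z=\bigcup_jT^1_{x_j}S$, a union of
$m$ circles with angle measure $d\theta$, and define
\[
 \Phi(\theta,r,t)=g_th_r\theta\qquad(\theta\in Z,\ r,t\in\R).
\]
At $(\theta,0,0)$ the first partial derivative of $\Phi$ is the unit vector
along the fibre, and the other two project to $\theta^\perp$ and $\theta$.
So the Jacobian there, relative to area times angle, is $1$. By the inverse
function theorem and compactness of $Z$, there is $\delta>0$ such that
$\Phi$ is a $C^1$ diffeomorphism from a neighborhood of
$Z\times[-\delta,\delta]^2$ onto an open subset of $M$. On the flow box
$U=\Phi(Z\times(-\delta,\delta)^2)$ we have
\begin{equation}\label{eq:density}
 d\mu=\rho(\theta,r)\,d\theta\,dr\,dt,\qquad
 \rho(\theta,0)=\frac{\kappa}{2\pi},
\end{equation}
where $\rho$ is continuous and positive on $Z\times[-\delta,\delta]$. It
does not depend on $t$ because $\mu$ is invariant.

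\section{Proof of Theorems~\ref{thm:local}--\ref{thm:joint}: Reduction to a
Cross-Section}\label{sec:reduction}

Let $\Pi_T=\Pi_T(v)$ be the point process on $Z\times\R$ that has a point at
$(\theta,r)$ for each time $t\in[0,T]$ at which $g_tv=h_{r/T}\theta$ with
$|r|<\delta T$.

\begin{proposition}\label{prop:main}
As $T\to\infty$, $\Pi_T$ converges in distribution to the Poisson process
$\Pi$ on $Z\times\R$ of intensity $d\nu=\frac{\kappa}{2\pi}\,d\theta\,dr$.
\end{proposition}

Given $R>0$ and $T>R/\delta$, put
\[
 \Sigma_T=\{h_{r/T}\theta:\theta\in Z,\ |r|\le R\},\qquad
 U_T=\{g_tw:w\in\Sigma_T,\ |t|<\delta\}.
\]
An orbit passes through $U_T$ during disjoint time intervals of length
$2\delta$, each centered at a visit to $\Sigma_T$. Call $v$ \emph{regular}
if neither $v$ nor $g_Tv$ lies in $U_T$. In that case each of these
intervals is contained in $[0,T]$ or disjoint from it. By
\eqref{eq:density}, $v$ is regular with probability $1-O(1/T)$.

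\begin{proof}[Proof of Theorems~\ref{thm:local} and~\ref{thm:joint}, given
Proposition~\ref{prop:main}]
Since $\Phi^{-1}$ is Lipschitz near $Z$, there is $R>\alpha$ such that, for
large $T$, every unit vector based in $D(x_j,\alpha/T)$ has the form
$g_{t/T}h_{r/T}\theta$ with $\theta\in T^1_{x_j}S$ and $|r|,|t|\le R$. For
regular $v$, the magnified picture of $\gamma_v[0,T]$ in
$B(0,\alpha)\subset T_{x_j}S$ is therefore drawn by the arcs
\begin{equation}\label{eq:arcs}
 t\longmapsto T\exp_{x_j}^{-1}\big(p(g_{t/T}h_{r/T}\theta)\big),
 \qquad|t|\le R,
\end{equation}
one for each point $(\theta,r)$ of $\Pi_T$ in $T^1_{x_j}S\times[-R,R]$.
Uniformly in $(\theta,r)$, the initial position of this arc tends to
$r\theta^\perp$ by (H), its initial velocity tends to $\theta$, and its
acceleration is $O(1/T)$ by the geodesic equation. So it converges in $C^1$
to $t\mapsto r\theta^\perp+t\theta$, uniformly in $(\theta,r)$.

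Along any sequence $T\to\infty$, Skorokhod's representation theorem lets us
assume that $\Pi_T\to\Pi$ almost surely. Almost surely $\Pi$ has no point
with $|r|=R$ or $|r|=\alpha$. Hence the finitely many points of $\Pi_T$ with
$|r|\le R$ converge one by one to those of $\Pi$, and the arcs
\eqref{eq:arcs} converge in $C^1$ to the corresponding line segments. Each
limit segment either misses the closed disk or crosses its boundary
transversally at two points. Both properties survive $C^1$ perturbation, so
the chords converge. By \eqref{eq:line}, the limit at each $x_j$ is a
Poisson line process of intensity $\kappa$. The limits are independent
because they come from the restrictions of $\Pi$ to disjoint sets.
\end{proof}

\section{No Quick Returns}\label{sec:returns}

From now on $L=T^{1/3}$.

\begin{lemma}\label{lem:returns}
Fix $R>0$. For almost every $\theta\in Z$ and all sufficiently large $T$
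(depending on $\theta$),
\[
 g_th_{r/T}\theta\notin\Sigma_T\qquad\text{whenever }|r|\le R
 \text{ and }0<t\le4L .
\]
\end{lemma}

\begin{proof}
Let $\Delta(v)$ be the distance from $p(v)$ to $\{x_1,\dots,x_m\}$, and let
$E_n$ be the set of $v$ such that $\Delta(g_tv)\le n^{-2}$ for some
$t\in[n,n+1]$. If $v\in E_n$, then $\Delta(g_tv)\le2n^{-2}$ on a subinterval
of $[n,n+2]$ of length $n^{-2}$. By invariance of $\mu$,
\[
 n^{-2}\mu(E_n)\le2\mu\{\Delta\le2n^{-2}\}\le Cn^{-4}.
\]
Thus $\sum_n\mu(E_n)<\infty$, and by Borel--Cantelli
\[
 \ell(v):=\liminf_{t\to\infty}t^2\Delta(g_tv)\ge1
 \qquad\text{for $\mu$-almost every }v.
\]
The function $\ell$ is invariant under $g_t$ and, by (H), under $h_r$. On
$U$ it therefore depends only on the coordinate $\theta$, so
\eqref{eq:density} gives $\ell(\theta)\ge1$ for almost every $\theta\in Z$.

By the Cartan--Hadamard theorem, only countably many geodesic arcs join two
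given points. Hence $\Delta(g_t\theta)>0$ for all $t>0$, except for
countably many $\theta$. By continuity in $t$, for almost every $\theta$
there is then $c(\theta)>0$ with
\begin{equation}\label{eq:dioph}
 \Delta(g_t\theta)\ge c(\theta)\,t^{-2}\qquad\text{for all }t\ge\delta .
\end{equation}
Suppose that $g_th_{r/T}\theta\in\Sigma_T$ with $|r|\le R$ and $0<t\le4L$.
Then $t\ge\delta$ by injectivity of $\Phi$, and $\Delta(g_t\theta)\le C/T$
by (H). But \eqref{eq:dioph} gives
$\Delta(g_t\theta)\ge c(\theta)T^{-2/3}/16$, a contradiction for large $T$.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:proof}

\subsection{Smoothing the count}
We verify \eqref{eq:laplace} for a smooth function $f\ge0$ on $Z\times\R$
that vanishes for $|r|\ge R$. Choose a smooth $\chi\ge0$ with compact
support in $(-\delta,0)$ and integral $1$. For $T>R/\delta$ define
\[
 \phi_T\big(\Phi(\theta,r,t)\big)=f(\theta,Tr)\,\chi(t)\quad\text{on }U,
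 \qquad\phi_T=0\quad\text{off }U .
\]
Then $\phi_T$ is $C^1$ on $M$, with Lipschitz constant at most $CT$. Put
\[
 A_T(v,t)=\int_0^t\phi_T(g_\tau v)\,d\tau,\qquad
 u_T(s)=\int_Me^{-A_T(v,sT)}\,d\mu(v).
\]
The passage through $U_T$ centered at $h_{r/T}\theta$ contributes exactly
$f(\theta,r)$ to $A_T$. Hence $A_T(v,T)=\Pi_T(f)$ for regular $v$, and it
suffices to prove that
\begin{equation}\label{eq:goal}
 u_T(1)\longrightarrow e^{-\lambda},\qquad\text{where }
 \lambda=\int(1-e^{-f})\,d\nu .
\end{equation}

Fix $s\in[0,1]$ and define
\[
 G_T(v)=\frac1T\int_0^{sT}e^{-A_T(v,t)}\,dt .
\]
Then $0\le G_T\le1$ and $\int G_T\,d\mu=\int_0^su_T$. For $v\in M$, $b\ge0$
and $|r|,|r'|\le\delta$ we have
\begin{align}
 \big|G_T(v)-e^{-A_T(v,b)}G_T(g_bv)\big|&\le b/T,\label{eq:shift}\\
 \big|G_T(g_bh_rv)-G_T(g_bh_{r'}v)\big|&\le CTe^{-ab}.\label{eq:slide}
\end{align}
Indeed, $e^{-A_T(v,b)}G_T(g_bv)=T^{-1}\int_b^{b+sT}e^{-A_T(v,t)}\,dt$, which
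gives \eqref{eq:shift}. By (H) and the Lipschitz bound on $\phi_T$, the
values of $A_T(\cdot,t)$ at $g_bh_rv$ and $g_bh_{r'}v$ differ by at most
$CT\int_b^\infty e^{-a\tau}\,d\tau$ for every $t\ge0$, which gives
\eqref{eq:slide}.

\subsection{A visit is forgotten}

\begin{lemma}\label{lem:forget}
For every bounded measurable function $\omega$ on $Z\times[-R,R]$,
\[
 \iint\omega(\theta,r)\,G_T(h_{r/T}\theta)\,d\theta\,dr
 =\Big(\iint\omega\,d\theta\,dr\Big)\int G_T\,d\mu+o(1).
\]
\end{lemma}

\begin{proof}
Let $\theta$ satisfy Lemma~\ref{lem:returns}, and let $|r|\le R$. Every
point where $\phi_T>0$ flows into $\Sigma_T$ after a time in $(0,\delta)$.
So for large $T$ we have $A_T(h_{r/T}\theta,3L)=0$. Take $b\in[L,2L]$ and
$|r'|,|t|<\delta$, so that $L/2\le b+t\le3L$. Applying \eqref{eq:shift} and
then \eqref{eq:slide}, both with time $b+t$, we obtain
\[
 \big|G_T(h_{r/T}\theta)-G_T\big(g_b\Phi(\theta,r',t)\big)\big|
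 \le\frac{3L}{T}+CTe^{-aL/2}\longrightarrow0 .
\]
Average over $b$, $r'$ and $t$, multiply by $\omega(\theta,r)$, and
integrate. By bounded convergence and \eqref{eq:density},
\begin{equation}\label{eq:spread}
 \iint\omega(\theta,r)\,G_T(h_{r/T}\theta)\,d\theta\,dr
 =\frac1L\int_L^{2L}\!\!\int_M\Omega\cdot(G_T\circ g_b)\,d\mu\,db+o(1),
\end{equation}
where $\Omega$ vanishes off $U$ and
\[
 \Omega\big(\Phi(\theta,r',t)\big)
 =\frac1{4\delta^2\rho(\theta,r')}\int_{-R}^R\omega(\theta,r)\,dr .
\]
The function $\Omega$ is bounded, does not depend on $T$, and satisfies
$\int\Omega\,d\mu=\iint\omega\,d\theta\,dr$. By invariance of $\mu$, the
main term in \eqref{eq:spread} equals $\int\Omega_LG_T\,d\mu$, where
\[
 \Omega_L=\frac1L\int_L^{2L}\Omega\circ g_{-b}\,db .
\]
By (E) and the mean ergodic theorem, $\Omega_L\to\int\Omega\,d\mu$ in
$L^1(\mu)$. Since $0\le G_T\le1$, the lemma follows.
\end{proof}

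\subsection{The integral equation}
Differentiating $t\mapsto\exp\big(-\int_t^{sT}\phi_T(g_\tau v)\,d\tau\big)$
shows that
\[
 1-e^{-A_T(v,sT)}=\int_0^{sT}\phi_T(g_tv)\,e^{-A_T(g_tv,\,sT-t)}\,dt .
\]
Integrate over $v$, using the invariance of $\mu$ and then
\eqref{eq:density}:
\begin{align*}
 1-u_T(s)&=T\int\phi_T\,G_T\,d\mu\\
 &=\iint\!\int_{-\delta}^0f(\theta,r)\,\chi(t)\,G_T(g_th_{r/T}\theta)\,
   \rho(\theta,r/T)\,dt\,d\theta\,dr .
\end{align*}
For $-\delta<t<0$, inequality \eqref{eq:shift} with $b=-t$ gives
\[
 G_T(g_th_{r/T}\theta)
 =e^{-f(\theta,r)\int_t^0\chi}\,G_T(h_{r/T}\theta)+O(1/T).
\]
Moreover $\int_{-\delta}^0f\chi(t)\,e^{-f\int_t^0\chi}\,dt=1-e^{-f}$, and
$\rho(\theta,r/T)\to\kappa/2\pi$ uniformly for $|r|\le R$. Consequently
\[
 1-u_T(s)=\frac{\kappa}{2\pi}\iint\big(1-e^{-f(\theta,r)}\big)\,
 G_T(h_{r/T}\theta)\,d\theta\,dr+o(1).
\]
Lemma~\ref{lem:forget} now yields
\[
 u_T(s)=1-\lambda\int_0^su_T+\varepsilon_T(s),
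\]
where $\varepsilon_T(s)\to0$ for each $s\in[0,1]$. Since $0\le u_T\le1$, we
also have $|\varepsilon_T|\le1+\lambda$. Solving this linear equation gives
\[
 u_T(1)=e^{-\lambda}+\varepsilon_T(1)
 -\lambda\int_0^1e^{-\lambda(1-s)}\varepsilon_T(s)\,ds ,
\]
and \eqref{eq:goal} follows by bounded convergence. This completes the proof
of Proposition~\ref{prop:main}, and with it the proof of
Theorems~\ref{thm:local} and~\ref{thm:joint}.\qed

\section{Global Statistics}\label{sec:global}

The local theorem bounds from below the number of faces of each kind. An
upper bound on the total number of faces then forces equality. That upper
bound comes from the self-intersection count of Lalley \cite{Lalley}, also
used in \cite{ALSW}; we include the argument.

\begin{lemma}\label{lem:faces}
Almost surely, $\limsup_{T\to\infty}F_T/T^2\le\kappa/\pi$.
\end{lemma}

\begin{proof}
Almost surely $\gamma=\gamma_v$ is not closed, so all its self-intersections
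are transversal. Let $V_T$ count the pairs $0\le s<t\le T$ with
$\gamma(s)=\gamma(t)$. The graph $\gamma[0,T]$ is obtained from an interval
by at most $V_T$ identifications of two points, so Euler's formula gives
$F_T\le V_T+1$.

Fix $\epsilon>0$ smaller than the injectivity radius. Let
$I\subset M\times M$ be the closed set of pairs $(w,w')$ for which
$\gamma_w[0,\epsilon]$ meets $\gamma_{w'}[0,\epsilon]$. For given $w$, such
a $w'$ is obtained by flowing backward, for time at most $\epsilon$, from a
unit vector based on $\gamma_w[0,\epsilon]$. If that vector makes angle
$\beta$ with $\gamma_w$, the density of $\mu$ in these parameters is
$\frac{\kappa}{2\pi}|\sin\beta|$. Hence
\[
 (\mu\times\mu)(I)\le\frac{\kappa\epsilon^2}{2\pi}
 \int_0^{2\pi}|\sin\beta|\,d\beta=\frac{2\kappa\epsilon^2}{\pi}.
\]
Each of the $2V_T$ ordered pairs $s\ne t$ in $[0,T]$ with
$\gamma(s)=\gamma(t)$ gives a square $[s-\epsilon,s]\times[t-\epsilon,t]$ of
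points $(s',t')$ with $(g_{s'}v,g_{t'}v)\in I$. These squares are disjoint,
because two geodesic arcs of length $\epsilon$ cannot cross twice. Thus
\[
 2\epsilon^2V_T\le(T+\epsilon)^2(\mu_T\times\mu_T)(I),
\]
where $\mu_T$ is the law of $g_tv$ for $t$ uniform in $[-\epsilon,T]$. By
Birkhoff's theorem, $\mu_T\to\mu$ weakly for almost every $v$. As $I$ is
closed, $\limsup(\mu_T\times\mu_T)(I)\le(\mu\times\mu)(I)$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
We may assume that $0\le\psi\le1$. For $y$ in a face $P$, put
$Y_T(y)=\psi(P)/(T^2\area(P))$. Then
\[
 X_T(\psi):=T^{-2}\sum_P\psi(P)=\int_SY_T(y)\,dy .
\]
Let $Y=\psi(P_0)/\area(P_0)$. We claim that for $y\ne y'$ the pair
$(Y_T(y),Y_T(y'))$ converges in distribution to two independent copies of
$Y$. To see this, use the coupling of section~\ref{sec:reduction} at $y$ and
$y'$, with $\alpha$ so large that, with probability close to $1$, both
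limiting cells containing the origin lie well inside $B(0,\alpha)$. Each
limiting line either carries a side of such a cell or misses its closure,
and adjacent sides meet transversally. The arcs \eqref{eq:arcs} converge in
$C^1$, and the magnified metric converges to the Euclidean one. So the
number of sides, the side lengths, the angles and the area of the magnified
face all converge. Letting $\alpha\to\infty$ proves the claim.

Fix $N<\infty$. By the claim, Fubini's theorem and bounded convergence, the
mean of $\int_S\min(Y_T(y),N)\,dy$ tends to $\area(S)\,E\min(Y,N)$, and its
variance tends to $0$. Letting $N\to\infty$ and using \eqref{eq:zerocell},
we find that for every $\eta>0$,
\[
 X_T(\psi)\ge\frac{\kappa}{\pi}\int\psi\,dQ-\eta
\]
with probability tending to $1$. The same holds for $1-\psi$. But
$X_T(\psi)+X_T(1-\psi)=F_T/T^2$, which by Lemma~\ref{lem:faces} is at most
$\kappa/\pi+\eta$ with probability tending to $1$. Therefore
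$X_T(\psi)\to\frac{\kappa}{\pi}\int\psi\,dQ$ and $F_T/T^2\to\kappa/\pi$ in
probability. Dividing gives the theorem.
\end{proof}

\section{Extensions and Limitations}\label{sec:ext}

\noindent\textbf{A. Surfaces with cusps.}
Theorems~\ref{thm:local} and~\ref{thm:joint} also hold on every complete
hyperbolic surface of finite area, as anticipated in \cite[\S10]{ALSW}.
Sections~\ref{sec:horo}--\ref{sec:proof} use compactness of $S$ only to
obtain (E), (H) and the finiteness of $\mu$. In finite area, (E) is again
Hopf's theorem. Property (H) holds for the classical horocycle flow, because
$g_th_r=h_{re^{-t}}g_t$ and the generator of $h_r$ has constant length. We
do not claim Theorem~\ref{thm:global} in this setting, since
Lemma~\ref{lem:faces} uses a positive injectivity radius.

\medskip
\noindent\textbf{B. Rates.}
The proof gives no rate of convergence, because the mean ergodic theorem in
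Lemma~\ref{lem:forget} gives none.

\end{document}
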